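\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Mc}{\mathbb{M}^{n+1}_c}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\nablao}{\nabla^{\mathrm{o}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Hypersurfaces in space forms with $L_kx=Ax$]
{A short proof of the classification of hypersurfaces in space forms with $L_kx=Ax$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Al\'\i as and Kashani on
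hypersurfaces of $\Sp^{n+1}$ and $\Hy^{n+1}$ with $L_kx=Ax$, where $A$ is self-adjoint and
$L_k$ is the linearized operator of the $(k+1)$-th mean curvature $H_{k+1}$. Such a
hypersurface lies on a quadric, and two traces of the resulting formula for the derivative of
the shape operator show that $H_{k+1}$ is constant. The rest is linear algebra. The proof also
corrects the original list, from which the totally umbilical hypersurfaces are missing.
Their second theorem, on $L_kx=Ax+b$ with $b\neq0$, follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Takahashi's theorem \cite{Ta} on the equation $\Delta x=\lambda x$ led to the study of
immersions with $\Delta x=Ax+b$, for a constant matrix $A$ and a constant vector $b$; for
hypersurfaces of space forms, see \cite{AFL}. Al\'\i as and G\"urb\"uz \cite{AG} replaced
$\Delta=L_0$ by the linearized operator $L_k$ of the $(k+1)$-th mean curvature and solved the
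problem in Euclidean space. Al\'\i as and Kashani \cite{AK} then treated the sphere and the
hyperbolic space, and the purpose of this paper is to give a simpler proof of their results.

We write $\Mc$ for $\Sp^{n+1}\subset\R^{n+2}$ when $c=1$ and for
$\Hy^{n+1}\subset\R^{n+2}_1$ when $c=-1$. As in \cite{AK}, hypersurfaces are connected, and
self-adjointness refers to the metric of the ambient vector space. The main result is the
following.

\begin{theorem}\label{th1}
Let $x:M^n\to\Mc$ be an orientable immersed hypersurface and let $0\leq k\leq n-1$. There is
a constant self-adjoint matrix $A$ with $L_kx=Ax$ if and only if one of the following holds:
\begin{enumerate}
\item $H_{k+1}=0$ and $H_k$ is constant;
\item $c=1$ and $M$ is an open piece of $\Sp^m(\sqrt{1-r^2})\times\Sp^{n-m}(r)$, where
$0<r<1$ and $1\leq m\leq n-1$;
\item $c=-1$ and $M$ is an open piece of $\Hy^m(-\sqrt{1+r^2})\times\Sp^{n-m}(r)$, where
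$r>0$ and $1\leq m\leq n-1$;
\item $M$ is totally umbilical and not totally geodesic.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{AK}, with the same hypotheses, except that case (4) does not
appear there. That case has to be added. For instance, the horosphere
$x(u)=(1+|u|^2/2,\,u,\,|u|^2/2)$, $u\in\R^n$, satisfies
\[
\Delta x=na=-n\g{a}{x}a,\qquad a=(1,0,\ldots,0,1),
\]
and the map $v\mapsto-n\g{a}{v}a$ is self-adjoint. In \cite{AK} the umbilical hypersurfaces
are discarded because they satisfy $L_kx=Ax+b$ with $b\neq0$. However, they lie in affine
hyperplanes, so the pair $(A,b)$ is not unique, and $b$ can be absorbed into $A$
(Example~\ref{ex3}). Allowing $m=0$ and $m=n$ in (2) and (3) would account for the spheres and
the equidistant hypersurfaces, but not for the horospheres. For hypersurfaces that are not
totally umbilical, the two statements coincide.

The non-existence result \cite[Corollary 1.3]{AK} changes accordingly.

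\begin{corollary}\label{co1}
A compact orientable hypersurface of $\Hy^{n+1}$, or of an open hemisphere of $\Sp^{n+1}$,
satisfies $L_kx=Ax$ for some constant self-adjoint $A$ if and only if its image is a geodesic
sphere.
\end{corollary}

\begin{remark}
The difficulty in Theorem~\ref{th1} is to show that $H_{k+1}$ is constant. In \cite{AK} this
is done by computing $L_kN$ and $L_k(L_kx)$ and then applying the argument of
\cite[Lemma 5]{AG}, which works in a principal frame and rests on a count of polynomial roots
and a combinatorial identity for the principal curvatures. The products are then recognized
by theorems of Lawson and Ryan. Yang and Liu \cite{YL} follow the techniques of
\cite{AFL,AG}, with $H_k$ constant in place of $A$ self-adjoint. Lucas and
Ram\'\i rez-Ospina \cite{LR1,LR2} extend the classification to indefinite space forms. The
list in \cite{LR2}, where $H_k$ is constant and $b$ is arbitrary, does contain umbilical
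hypersurfaces.

The proof below uses none of these computations, no frames and no classification theorem. It
starts from two known facts. The first is that a self-adjoint $A$ places $M$ on a quadric
(compare the adjoint hyperquadrics of \cite{Ch}). The second is the classical fact that the
cubic form of a quadric is divisible by its second fundamental form (see \cite{NP}); it is
derived below as \eqref{cubic}. What is new, to our knowledge, is to trace this identity
against two consecutive Newton transformations. This gives the linear relation \eqref{key},
and one more differentiation finishes the argument.
\end{remark}

We also recover the second theorem of Al\'\i as and Kashani \cite[Theorem 1.7]{AK}, which
needs no correction.

\begin{theorem}\label{th2}
Let $x:M^n\to\Mc$ be an orientable immersed hypersurface, let $0\leq k\leq n-1$, and suppose
that $H_k$ is constant. There are a constant self-adjoint matrix $A$ and a constant vector
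$b\neq0$ with $L_kx=Ax+b$ if and only if $M$ is totally umbilical and not totally geodesic.
\end{theorem}

\section{Preliminaries}

Let $\g{\,}{\,}$ be the Euclidean metric of $\R^{n+2}$ if $c=1$ and the Lorentzian one if
$c=-1$, so that $\g{x}{x}=c$ on $\Mc$. Let $N$ be a unit normal field of $M$ in $\Mc$, with
shape operator $S$. We denote by $\nablao$ the usual derivative of $\R^{n+2}$, by $\nabla$ the
connection and the gradient of $M$, and by $v^\top$ the part of a vector $v$ tangent to $M$.
For tangent fields $X,Y$ we have $\nablao_Xx=X$ and
\begin{equation}\label{GW}
\nablao_XY=\nabla_XY+\g{SX}{Y}N-c\g{X}{Y}x,\qquad \nablao_XN=-SX.
\end{equation}
Totally umbilical means that $S=\kappa I$ with $\kappa$ constant (constancy is automatic when
$n\geq2$).

The mean curvatures $H_j$ and the Newton transformations $P_j$, $0\leq j\leq n$, are defined by
\[
\det(I+tS)=\sum_{j=0}^ns_jt^j,\quad s_j=\binom{n}{j}H_j,\qquad
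P_0=I,\quad P_j=s_jI-SP_{j-1}.
\]
Each $P_j$ is a polynomial in $S$, so it is self-adjoint and commutes with $S$. We need the
standard identities \cite{Re}
\begin{equation}\label{traces}
\tr(SP_{j-1})=js_j,\qquad \tr(P_{j-1}\nabla_XS)=X(s_j),\qquad 1\leq j\leq n.
\end{equation}
To check them, note that $P_n=0$ by the Cayley--Hamilton theorem, so the recursion gives
$\adj(I+tS)=\sum_{j<n}t^jP_j$. Now differentiate $\det(I+tS)$ with respect to $t$ and along
$X$ by Jacobi's formula, and compare coefficients. The first identity also gives
$\tr P_j=(n-j)s_j$.

The operator $L_k$ is defined by $L_ku=\tr(P_k\nabla^2u)$, and it acts on $x$ componentwise.
By \eqref{GW}, the Hessian of $x$ is $\g{SX}{Y}N-c\g{X}{Y}x$. Therefore
\begin{equation}\label{Lx}
L_kx=fN-chx,\qquad\text{where}\quad f=(k+1)s_{k+1},\quad h=(n-k)s_k.
\end{equation}

\section{Examples}\label{examples}

\begin{example}\label{ex1}
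If $H_{k+1}=0$ and $H_k$ is constant, then \eqref{Lx} reads $L_kx=Ax$ with $A=-chI$.
\end{example}

The other examples have a common property: $N=Tx$ for a constant self-adjoint matrix $T$.
Differentiating this equation gives $TX=-SX$. The principal curvatures are then eigenvalues of
$-T$, so they are constant by continuity. Hence $f$ and $h$ are constant, and $L_kx=Ax$ with
the self-adjoint matrix $A=fT-chI$.

\begin{example}[Standard products]\label{ex2}
Let $\Pi$ be the orthogonal projection onto a positive definite subspace of dimension $n-m+1$,
where $1\leq m\leq n-1$, and let $r>0$ with $cr^2<1$. Up to a rigid motion, the products in
Theorem~\ref{th1} are the level sets
\begin{equation}\label{product}
\{x\in\Mc:\g{\Pi x}{x}=r^2\}.
\end{equation}
The vector $\Pi x-cr^2x$ is orthogonal to $x$ and to the level set, and its squared length is
$r^2(1-cr^2)$. Thus $N=Tx$ with $T=\pm(\Pi-cr^2I)/(r\sqrt{1-cr^2})$.
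\end{example}

\begin{example}[Totally umbilical hypersurfaces]\label{ex3}
Let $S=\kappa I$ with $\kappa\neq0$. By \eqref{GW} the vector $a=N+\kappa x$ is constant, and
$\g{a}{x}=c\kappa$. So $M$ lies in an affine hyperplane: it is an open piece of a geodesic
sphere, except when $c=-1$ and $|\kappa|\leq1$, where it is an open piece of a horosphere or
of an equidistant hypersurface. We have $N=Tx$ for the self-adjoint map
\[
Tv=\frac{c}{\kappa}\g{a}{v}a-\kappa v.
\]
On the other hand, substituting $N=a-\kappa x$ in \eqref{Lx} gives
$L_kx=-(f\kappa+ch)x+fa$, with $fa\neq0$. Hence $M$ satisfies the conditions of both
Theorem~\ref{th1} and Theorem~\ref{th2}.
\end{example}

\section{An auxiliary result}

Suppose that $L_kx=Ax+b$ with $A$ self-adjoint. By \eqref{Lx} and \eqref{GW},
\[
Ax+b=fN-chx,\qquad AX=X(f)N-fSX-cX(h)x-chX.
\]
The first equation gives $\g{Ax}{X}=-\g{b}{X}$, and the second gives $\g{AX}{x}=-X(h)$. Thus,
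as observed in \cite{AK},
\begin{equation}\label{gradh}
\nabla h=b^\top.
\end{equation}

\begin{lemma}\label{main}
If $L_kx=Ax$ with $A$ self-adjoint, then $H_k$ and $H_{k+1}$ are constant.
\end{lemma}

\begin{proof}
By \eqref{gradh}, $h$ is constant, and so is $s_k$. The matrix $B=A+chI$ is therefore constant
and self-adjoint. With $Z=\nabla f$, we have for every tangent field $Y$
\begin{equation}\label{B}
Bx=fN,\qquad BY=\g{Z}{Y}N-fSY,\qquad (BN)^\top=Z,
\end{equation}
where the last equation comes from $\g{BN}{Y}=\g{N}{BY}$.

Differentiate the middle equation along $X$ and take tangential parts. By \eqref{GW} and
\eqref{B}, the left side gives $-fS\nabla_XY+\g{SX}{Y}Z$. The right side gives
$-\g{Z}{Y}SX-\g{Z}{X}SY-f\nabla_X(SY)$. Hence
\begin{equation}\label{cubic}
f(\nabla_XS)Y=-\g{Z}{X}SY-\g{Z}{Y}SX-\g{SX}{Y}Z.
\end{equation}
Apply $P_{j-1}$ and take the trace in $Y$. Each of the last two terms contributes
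$-\g{SP_{j-1}Z}{X}$, so \eqref{traces} yields
\begin{equation}\label{grads}
f\nabla s_j=-js_jZ-2SP_{j-1}Z,\qquad 1\leq j\leq n.
\end{equation}

We use this for $j=k$ and $j=k+1$. Since $\nabla s_k=0$ and $SP_{k-1}=s_kI-P_k$, the first
choice gives
\[
2P_kZ=(k+2)s_kZ,
\]
which is also true, trivially, when $k=0$. Since $f\nabla s_{k+1}=s_{k+1}Z$, the second gives
\[
2SP_kZ=-(k+2)s_{k+1}Z.
\]
(This is the equation that \cite{AG,AK} obtain from $L_k(L_kx)$.) Comparing the two, we find
\begin{equation}\label{key}
(s_kS+s_{k+1}I)Z=0.
\end{equation}

Differentiate \eqref{key} along $Z$ and take the inner product with $fZ$. The term containing
$\nabla_ZZ$ vanishes, because $s_kS+s_{k+1}I$ is self-adjoint and annihilates $Z$. Using
\eqref{cubic} and then \eqref{key}, we are left with
\begin{align*}
0&=s_k\g{f(\nabla_ZS)Z}{Z}+fZ(s_{k+1})|Z|^2\\
 &=-3s_k\g{SZ}{Z}|Z|^2+s_{k+1}|Z|^4=4s_{k+1}|Z|^4.
\end{align*}
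Thus $f\nabla f=0$ everywhere. Since $M$ is connected, $f^2$ is constant, and hence so is $f$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

Section~\ref{examples} shows that each of (1)--(4) is sufficient. For the converse, let
$L_kx=Ax$ with $A$ self-adjoint. By Lemma~\ref{main}, $f$ and $h$ are constant. If $f=0$ we
are in case (1). If $f\neq0$, the constant self-adjoint matrix $T=(A+chI)/f$ satisfies
\[
Tx=N,\qquad TX=-SX,\qquad TN=\beta N+cx,
\]
where $\beta=\g{TN}{N}$. The last equation holds because $\g{TN}{X}=\g{N}{TX}=0$ and
$\g{TN}{x}=\g{N}{Tx}=1$. The function $\beta$ is constant, since $X(\beta)=-2\g{TN}{SX}=0$.

The constant matrix $T^2-\beta T-cI$ annihilates $x$ at every point of $M$. It therefore
annihilates the derivatives $X$ of $x$, and also $N=Tx$. Consequently
\begin{equation}\label{quadratic}
T^2-\beta T-cI=0.
\end{equation}

The principal curvatures are eigenvalues of $-T$, so they are constant. If they are all equal,
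we are in case (4), because $f\neq0$. Otherwise $t^2-\beta t-c$ has two distinct real roots
$\lambda$ and $\mu$, with $\lambda\mu=-c$, and the principal curvatures are $-\lambda$ and
$-\mu$, with multiplicities $m$ and $n-m$ for some $1\leq m\leq n-1$. By \eqref{quadratic},
$\R^{n+2}$ is the orthogonal direct sum of the eigenspaces $V_\lambda$ and $V_\mu$ of $T$. The
metric has index at most one, so we may label the roots so that $V_\mu$ is positive definite.
On the invariant plane spanned by $x$ and $N$, the characteristic polynomial of $T$ is
$t^2-\beta t-c$. Hence $\dim V_\mu=n-m+1$.

The orthogonal projection onto $V_\mu$ is $\Pi=(T-\lambda I)/(\mu-\lambda)$. Since
$\g{Tx}{x}=0$, we obtain
\[
\g{\Pi x}{x}=\frac{c\lambda}{\lambda-\mu},\qquad
\g{(I-\Pi)x}{x}=\frac{c\mu}{\mu-\lambda}.
\]
Both are non-zero constants, and their sum is $c$. The first equals $\g{\Pi x}{\Pi x}$, so it
is $r^2$ for some $r>0$. If $c=1$ the second is positive for the same reason, so $r<1$. Thus
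$x$ immerses $M$ into the product \eqref{product}, which has the same dimension. We are in
case (2) or (3). \qed

\begin{proof}[Proof of Corollary~\ref{co1}]
Geodesic spheres are covered by Example~\ref{ex3}. Conversely, take a point of $M$ farthest
from a fixed point of $\Hy^{n+1}$, or from the pole of the hemisphere. There the principal
curvatures are non-zero and of one sign, which excludes case (1). In the other cases the image
of $M$ is open and closed in the connected model hypersurface, so it is the whole model. The
products in $\Sp^{n+1}$ contain antipodal points. The products in $\Hy^{n+1}$, the horospheres
and the equidistant hypersurfaces are not compact. Only the geodesic spheres remain.
\end{proof}

\section{Proof of Theorem~\ref{th2}}

Sufficiency was shown in Example~\ref{ex3}. For the converse, $h$ is constant, so
\eqref{gradh} gives $b=\rho N+\sigma x$ for some functions $\rho$ and $\sigma$.
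Differentiating,
\[
0=X(\rho)N+X(\sigma)x-\rho SX+\sigma X.
\]
Hence $\rho$ and $\sigma$ are constant and $\rho S=\sigma I$. If $\rho=0$, then $\sigma=0$ and
$b=0$. So $\rho\neq0$, and $M$ is totally umbilical.

Suppose that $S=0$. Then $f=0$, and $(A+chI)x=-b$ is constant. Taking the Hessian of this
equation gives $0=-c\g{X}{Y}(A+chI)x=c\g{X}{Y}b$ for all $X,Y$, which contradicts $b\neq0$.
Therefore $M$ is not totally geodesic. \qed

\end{document}
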